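\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[textwidth=15cm,textheight=22.7cm,centering]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Stability Question for Shadowing}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{claim}{Claim}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Shadowing implies structural stability]{Shadowing Implies Structural Stability on $\ell^p$ and $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

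\begin{abstract}
It is an open question in linear dynamics whether an invertible operator $T$ with the shadowing property is strongly Lipschitz structurally stable. The answer is known to be positive if $\lambda I-T$ is right invertible on the unit circle, whereas shadowing provides only surjectivity. We give a positive answer for all operators on $\ell^p$, $1\le p<\infty$, on $c_0$, on the closed subspaces of these spaces, and on $L^p[0,1]$ for $p=1$ and $2\le p<\infty$. This includes the recently discovered operators on $\ell^p$ which have the shadowing property but admit no linear Green function. The proofs rest on a stability criterion which requires each unimodular eigenspace to contain one complemented copy of $\ell^p$, instead of being complemented itself. For arbitrary Banach spaces the question remains open.
\end{abstract}

\maketitle

\section{Introduction and main results}

Does the shadowing property of an invertible operator imply its structural stability? In this paper, we answer this question, posed in \cite[Question~1.1]{MNST}, on the classical sequence spaces and on a range of $L^p$-spaces. We begin with the notation and the relevant definitions.

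All Banach spaces are complex. We write $L(X,Y)$ for the bounded linear operators from $X$ to $Y$, $GL(X)$ for the invertible operators on $X$, $\T$ for the unit circle, and $\N_0=\N\cup\{0\}$. The \emph{surjective spectrum} $\sigma_s(T)$ and the \emph{right spectrum} $\sigma_r(T)$ of $T\in GL(X)$ consist of those $\lambda\in\C$ for which $\lambda I-T$ is not surjective and not right invertible, respectively. The spaces
\[
K_\lambda=\ker(\lambda I-T),\qquad\lambda\in\T,
\]
are the \emph{unimodular eigenspaces} of $T$. A surjective operator is right invertible exactly when its kernel is complemented.

The operator $T$ has the \emph{shadowing property} if to each $\epsilon>0$ there corresponds $\delta>0$ such that, whenever $\sup_{n\in\Z}\|x_{n+1}-Tx_n\|\le\delta$, some $v\in X$ satisfies $\sup_{n\in\Z}\|x_n-T^nv\|\le\epsilon$. It is \emph{strongly Lipschitz structurally stable} if to each $\epsilon>0$ there corresponds $\delta>0$ such that, for every map $\varphi\colon X\to X$ with $\|\varphi\|_\infty\le\delta$ and $\Lip(\varphi)\le\delta$, there is a homeomorphism $H$ of $X$ with
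\[
H\circ(T+\varphi)=T\circ H\qquad\text{and}\qquad\|H-I\|_\infty\le\epsilon.
\]

Dragi\v cevi\'c and Pituk described shadowing in spectral terms.

\begin{theorem}[{\cite[Theorem~2.2]{DP}}]\label{thm:DP}
An operator $T\in GL(X)$ has the shadowing property if and only if $\sigma_s(T)\cap\T=\emptyset$.
\end{theorem}

Hyperbolic operators are structurally stable by the theorem of Hartman, Palis and Pugh (see \cite{Pu}). Bernardes and Messaoudi found nonhyperbolic examples \cite{BM1} and proved that all generalized hyperbolic operators are strongly Lipschitz structurally stable \cite{BM2}. Stability was shown to be equivalent to shadowing for weighted shifts by Bayart \cite{Ba}; see \cite{Mai,MNT} for other concrete classes. The strongest general result so far is due to Messaoudi, Tofanin Neto, Saavedra and Tsokanos.

\begin{theorem}[{\cite[Theorems~3.1 and~3.5]{MNST}}]\label{thm:MNST}
Let $T\in GL(X)$.
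\begin{enumerate}
\item[(i)] If $T$ is strongly Lipschitz structurally stable, then it has the shadowing property.
\item[(ii)] If $T$ has the shadowing property and every $K_\lambda$, $\lambda\in\T$, is complemented in $X$, then $T$ is strongly Lipschitz structurally stable.
\end{enumerate}
\end{theorem}

The hypothesis in (ii) says that $\sigma_r(T)\cap\T=\emptyset$. Such operators are called \emph{pseudo-hyperbolic} (see \cite[Proposition~3.7]{MNST}). On a Hilbert space, this is no stronger than shadowing. On Banach spaces it is stronger: Pituk \cite{P} and, independently, Messaoudi et al.\ \cite[Theorem~3.9]{MNST} used the gap between surjectivity and right invertibility to construct operators with the shadowing property which are not pseudo-hyperbolic. The examples in \cite{MNST} act on $\ell^p$, for each $p\in(1,\infty)$ other than $2$. Dragi\v cevi\'c and Pituk \cite{DP2} have since proved that shadowing always implies \emph{topological} stability. That property provides a continuous semiconjugacy, which need not be invertible. Thus the following question was left open, even on $\ell^p$.

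\begin{question}
Is every $T\in GL(X)$ with the shadowing property strongly Lipschitz structurally stable?
\end{question}

Our main results give a positive answer on the following spaces, with no further assumption on the operator.

\begin{maintheorem}\label{thm:A}
Let $X$ be $\ell^p$, $1\le p<\infty$, or $c_0$, or a closed subspace of one of these spaces. Then $T\in GL(X)$ has the shadowing property if and only if it is strongly Lipschitz structurally stable.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $X=L^p[0,1]$, where $p=1$ or $2\le p<\infty$. Then $T\in GL(X)$ has the shadowing property if and only if it is strongly Lipschitz structurally stable.
\end{maintheorem}

We do not settle the question for all Banach spaces. In particular, it remains open for $L^p[0,1]$ with $1<p<2$ and for $C[0,1]$.

Theorem~\ref{thm:A} applies to the examples of \cite[Theorem~3.9]{MNST}. Hence, on $\ell^p$ with $1<p<\infty$ and $p\neq2$, the strongly Lipschitz structurally stable operators form a strictly larger class than the pseudo-hyperbolic ones. We also obtain a Grobman--Hartman theorem which involves no invariant splitting.

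\begin{corollary}\label{cor:GH}
Let $X$ be as in Theorem~\ref{thm:A} or Theorem~\ref{thm:B}, and let $f$ be a $C^1$ map into $X$, defined near a fixed point $x_0\in X$. If $f'(x_0)\in GL(X)$ and $\sigma_s(f'(x_0))\cap\T=\emptyset$, then $f$ near $x_0$ is topologically conjugate to $f'(x_0)$ near $0$.
\end{corollary}

Both theorems are deduced from a criterion which is valid in every separable space.

\begin{maintheorem}\label{thm:C}
Let $X$ be a separable Banach space. Let $F=\ell^p$ for some $1\le p<\infty$, or let $F=c_0$; in the latter case, assume that $X$ is isomorphic to a subspace of $c_0$. Suppose that $T\in GL(X)$ has the shadowing property and that every $K_\lambda$, $\lambda\in\T$, contains a subspace which is isomorphic to $F$ and complemented in $X$. Then $T$ is strongly Lipschitz structurally stable.
\end{maintheorem}

In \cite{P}, the dynamics is read off from the Laurent coefficients of a right resolvent function on an annulus around $\T$. If $\lambda I-T$ is merely surjective, one still has exponentially decaying Green kernels, but they depend nonlinearly on the forcing term \cite{DP,DP2}. This dependence cannot be made Lipschitz in general, because a surjection onto a separable space with a Lipschitz right inverse has a linear one \cite{GK}. The usual contraction argument for the invertibility of $H$ is therefore unavailable.

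We append to $\lambda I-T$ a second component $Q(\lambda)\colon X\to F$ in such a way that the pair is still surjective on an annulus. The resulting Green kernels leave a certain $F$-valued coordinate unchanged. We use this coordinate to store a convergent sequence in $X$. The perturbation $\varphi$ is then removed in infinitely many steps. Each step depends only on the terms of the stored sequence which have already been read, and it alters only later terms. The conjugacy is invertible because of this triangular structure.

Several devices come from elsewhere. Triangular homeomorphisms of this kind go back to Toru\'nczyk \cite{To}. The use of tail norms as coordinates is due to Kadets \cite{Ka}, and the insertion of a coordinate at a variable position follows Anderson and Schori \cite{AS}. The truncated variation was introduced by {\L}ochowski \cite{Lo}. The lifting in Proposition~\ref{prop:lift} is modelled on the play operators of hysteresis theory \cite{KrP}; for related results without the causality requirement, see \cite{FG}.

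Section~2 contains three auxiliary propositions. Theorem~\ref{thm:C} is proved in Section~3, and Theorems~\ref{thm:A} and~\ref{thm:B} in Section~4.

\section{Auxiliary results}

We use the following classical results.

\begin{enumerate}
\item[(F1)] (Bartle--Graves, Michael \cite[Proposition~7.2]{Mi}.) A surjection $L\in L(G,X)$ has a continuous right inverse $s$ with $\|s(y)\|\le2\inf\{\|g\|:Lg=y\}$.
\item[(F2)] (Leiterer \cite{Le}; see \cite[Theorem~3.2.1]{LN}.) Let $\Omega\subseteq\C$ be open and let $W\colon\Omega\to L(X,Y)$ be holomorphic, with every $W(\lambda)$ surjective. For every holomorphic $f\colon\Omega\to Y$, there is a holomorphic $g\colon\Omega\to X$ with $W(\lambda)g(\lambda)=f(\lambda)$.
\item[(F3)] (Kadets \cite{Ka}.) All separable infinite-dimensional Banach spaces are homeomorphic.
\item[(F4)] (Klee; see \cite[Chapter~III, \S5]{BP}.) If $F$ is an infinite-dimensional Banach space and $r>0$, there is a homeomorphism $F\setminus\{0\}\to F$ which fixes all vectors of norm at least $r$.
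\item[(F5)] (Rosenthal \cite[Lemma~1.1]{R}.) If $(\nu_s)_{s\in\N}$ is a bounded sequence of positive measures on $\N$ and $\eta>0$, there is an infinite set $M\subseteq\N$ with $\nu_s(M\setminus\{s\})\le\eta$ for all $s\in M$.
\end{enumerate}
We also use the fact that surjectivity persists under small perturbations, with locally uniform bounds for the norms of preimages.

Products of spaces carry the product topology. Maps defined on $X$ or $F$ act on sequences coordinatewise. Define $D\colon X^\Z\to X^\Z$ by
\[
(Dx)_n=x_{n+1}-Tx_n.
\]
Our first proposition provides Green kernels subject to an additional constraint.

\begin{proposition}\label{prop:green}
Under the hypotheses of Theorem~\ref{thm:C}, there exist $N\in\N$, $\beta\in(0,1)$, $U\in L(F,X)$ and $Q^{(l)}\in L(X,F)$, $|l|\le N$, such that the map
\[
\cQ\colon X^\Z\to F^\Z,\qquad(\cQ x)_n=\sum_{|l|\le N}Q^{(l)}x_{n+l},
\]
has the following properties.
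\begin{enumerate}
\item[(a)] $\cQ Ue=e$ for all $e\in F^\Z$.
\item[(b)] For each $y\in X$, there is $g\in X^\Z$ with $\sup_n\beta^{-|n|}\|g_n\|<\infty$, $\cQ g=0$, $(Dg)_0=y$ and $(Dg)_n=0$ for $n\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:DP} and compactness, there is $\kappa\ge1$ such that, for every $\lambda\in\T$, each $y\in X$ has a preimage under $\lambda I-T$ of norm at most $\kappa\|y\|$. For $\lambda\in\T$, choose $U_\lambda\in L(F,X)$ with range in $K_\lambda$ and $Q_\lambda\in L(X,F)$ such that $Q_\lambda U_\lambda=I$ and $\|Q_\lambda\|=1$. The arcs
\[
\Gamma_\lambda=\{\mu\in\T:20\kappa\|U_\lambda\|\,|\mu-\lambda|<1\}
\]
cover $\T$. Choose a minimal finite subcover, with centres $\lambda_1,\dots,\lambda_m$. Every point lies in at most two of its arcs. Take a continuous partition of unity $(\chi_i^0)$ subordinate to this subcover, and Laurent polynomials $\chi_i$ with
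\[
\sum_i\chi_i=1,\qquad\sum_i|\chi_i-\chi_i^0|\le\tfrac1{10}\quad\text{on }\T.
\]

We next make the $m$ copies of $F$ independent. There is an infinite set $M\subseteq\N$ such that, for each of the operators $Q_{\lambda_i}U_{\lambda_l}$, the off-diagonal part of its matrix restricted to $M\times M$ has norm at most $1/(2m)$. For $F=\ell^1$, this follows from (F5), applied to the sums of the absolute values of the columns of these matrices. In the other cases, all rows and columns are null sequences, so $M$ can be chosen inductively to make the sum of the moduli of the off-diagonal entries at most $1/(2m)$.

Split $M$ into infinite sets $M_1,\dots,M_m$. Let $J_i$ be the natural isometry of $F$ onto the vectors supported in $M_i$, and let $J_i'$ be its natural left inverse. Put $U_i=U_{\lambda_i}J_i$ and $Q_i'=J_i'Q_{\lambda_i}$. On $F^m$ with the maximum norm, the operator matrix $A=(Q_i'U_l)_{i,l}$ satisfies $\|A-I\|\le1/2$. The components $Q_1,\dots,Q_m$ of $A^{-1}\circ(Q_1',\dots,Q_m')$ therefore satisfy
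\[
\|Q_i\|\le2,\qquad Q_iU_l=\delta_{il}I.
\]
Define
\[
Q(\lambda)=\sum_i\chi_i(\lambda)Q_i=\sum_{|l|\le N}\lambda^lQ^{(l)},\qquad U=\sum_iU_i.
\]
Then $Q(\lambda)U=I$ identically, which gives (a). Moreover, $\|Q(\lambda)\|\le3$ on $\T$.

Fix $\lambda\in\T$ and choose $i$ with $\chi_i^0(\lambda)\ge1/2$. Then $\lambda\in\Gamma_{\lambda_i}$ and $|\chi_i(\lambda)|\ge2/5$. For $e\in F$, we have $(\lambda I-T)U_ie=(\lambda-\lambda_i)U_ie$. Hence there is $x$ with $\|x\|\le\|e\|/20$ and $U_ie-x\in K_\lambda$. The vector $k=(U_ie-x)/\chi_i(\lambda)\in K_\lambda$ has norm at most a constant times $\|e\|$, and
\[
\|Q(\lambda)k-e\|=\frac{\|Q(\lambda)x\|}{|\chi_i(\lambda)|}\le\frac38\|e\|.
\]
Iteration gives $Q(\lambda)K_\lambda=F$. Consequently,
\[
W(\lambda)=(\lambda I-T,\,Q(\lambda))\colon X\to X\oplus F
\]
is surjective on $\T$, and hence on an open annulus containing $\{\beta\le|\lambda|\le\beta^{-1}\}$ for some $\beta\in(0,1)$.

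By (F2), for every $y\in X$, there is a holomorphic function $\sum_ng_n\lambda^{-n}$ on this annulus which $W(\lambda)$ maps to $(y,0)$. Comparing Laurent coefficients and applying Cauchy's estimates, we obtain (b).
\end{proof}

For a sequence $u=(u_j)_{j\ge0}$ in a Banach space and $0\le i\le j$, put
\[
\osc_{i,j}(u)=\max_{i\le l\le j}\|u_l-u_i\|,\qquad\osc_i(u)=\sup_{l\ge i}\|u_l-u_i\|.
\]
The second proposition is our substitute for a Lipschitz right inverse. It lifts a sequence term by term, without knowledge of its later terms.

\begin{proposition}\label{prop:lift}
Let $L\in L(G,X)$ be surjective. There is $C>0$ with the following property. For each $M>0$, there are continuous maps $A_j\colon\{y\in X:\|y\|\le M\}^{j+1}\to G$, $j\ge0$, such that, for every sequence $y=(y_j)$ bounded by $M$, the vectors $a_j=A_j(y_0,\dots,y_j)$ satisfy
\[
La_j=y_j,\qquad\|a_j\|\le CM,\qquad\|a_j-a_i\|\le C\bigl(\osc_{i,j}(y)+100^{-i}M\bigr)\quad(i\le j).
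\]
\end{proposition}

\begin{proof}
After passing to the quotient norm on $X$ and rescaling, we may assume that $M=1$, $\|L\|\le1$, and that $L$ has a continuous right inverse $s$ with $\|s(y)\|\le2\|y\|$.

\begin{claim}\label{cl:split}
For each $\rho>0$, there is a continuous map $v\mapsto(g,h)$ from $G$ to $G\times G$ such that
\begin{enumerate}
\item[(i)] $L(g+h)=Lv$ and $\|g\|\le\rho$;
\item[(ii)] $\|g+h-v\|\le3\bigl((\|v\|-\rho)_+-\|h\|\bigr)$;
\item[(iii)] if $h\ne0$, then $h$ is a positive multiple of $g$, $\|g\|=\rho$ and $\|Lg\|\ge\rho/8$.
\end{enumerate}
\end{claim}

\begin{proof}
If $\|v\|\le\rho$, put $(g,h)=(v,0)$. Fix a continuous function $\psi\colon[0,1]\to[0,1]$ equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,1]$. If $\|v\|>\rho$, put
\[
\chi=\psi\Bigl(\frac{\|Lv\|}{\|v\|}\Bigr),\qquad\theta=\chi\min\Bigl\{1,\,2-\frac{2\rho}{\|v\|}\Bigr\},\qquad v'=(1-\theta)v+\theta s(Lv).
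\]
Let $g$ be the radial retraction of $v'$ to the closed ball of radius $\rho$, and let $h=v'-g$. Continuity and (i) are clear.

If $\theta>0$, then $\|s(Lv)\|\le\|v\|/2$. Thus $\|v'\|\le(1-\theta/2)\|v\|$ and $\|v'-v\|\le\frac32\theta\|v\|$. Since $\theta\|v\|/2\le\|v\|-\rho$, it follows that $\|h\|\le\|v\|-\rho-\theta\|v\|/2$. This gives (ii).

Suppose that $h\neq0$. If $\chi<1$, then $\|Lv\|>\|v\|/8\ge\|v'\|/8$. If $\chi=1$, then $\theta=1$, since otherwise $\|v'\|\le\rho$; hence $\|v'\|\le2\|Lv\|$. In both cases $\|Lv'\|=\|Lv\|\ge\|v'\|/8$, and (iii) follows.
\end{proof}

Let $\rho_k=100^{1-k}$ for $k\ge0$, so that $\sum_{r>k}\rho_r=\rho_k/99$. Put $y_{-1}=0$, and $g_{k,j}=0$ whenever $k>j\ge-1$. At step $j\ge0$, set $h_{j+1,j}=s(y_j-y_{j-1})$. For $k=j,j-1,\dots,0$, let $(g_{k,j},h_{k,j})$ be the pair assigned by Claim~\ref{cl:split}, with $\rho=\rho_k$, to the vector $g_{k,j-1}+h_{k+1,j}$. Define $a_j=\sum_kg_{k,j}$. This is a continuous function of $y_0,\dots,y_j$, and $\|a_j\|\le102$.

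Assume that $La_{j-1}=y_{j-1}$, where $a_{-1}=0$. By (i), $La_j+Lh_{0,j}=y_j$. Hence
\[
\|L(g_{0,j}+h_{0,j})\|\le1+\rho_0/99<\rho_0/8.
\]
By (iii), $h_{0,j}=0$, and so $La_j=y_j$. By induction, this holds for all $j$.

Now let $i<j$ and $\omega=\osc_{i,j}(y)\le2$. Let $k$ be the largest integer in $[0,i]$ with $\omega\le\rho_k/50$. Then
\begin{equation}\label{eq:rho}
\rho_k\le5000\,\omega+100^{1-i}.
\end{equation}
Write $S_l=\sum_{r<k}g_{r,l}$, and let $i<l\le j$. Since $(\|g_{r,l-1}+h_{r+1,l}\|-\rho_r)_+\le\|h_{r+1,l}\|$, summation of (i) and (ii) over $r<k$ gives
\begin{equation}\label{eq:S}
L(S_l-S_{l-1})=Lh_{k,l},\qquad\|S_l-S_{l-1}\|\le4\|h_{k,l}\|.
\end{equation}
Put $d_l=y_i-LS_l$. Then $d_{l-1}=d_l+Lh_{k,l}$, and
\[
\|d_l-Lg_{k,l}\|\le\omega+\rho_k/99\le\rho_k/32.
\]
Suppose that $h_{k,l}=tg_{k,l}$ with $t>0$. By (iii), the convex function $f(\tau)=\|d_l+\tau Lg_{k,l}\|$ satisfies $f(0)-f(-1)\ge\rho_k/8-2\rho_k/32=\rho_k/16$. Therefore,
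\[
\|d_{l-1}\|-\|d_l\|=f(t)-f(0)\ge t\rho_k/16=\|h_{k,l}\|/16.
\]
The inequality between the outer terms is trivial if $h_{k,l}=0$. Thus
\[
\sum_{i<l\le j}\|h_{k,l}\|\le16\|d_i\|=16\|L(a_i-S_i)\|\le17\rho_k.
\]
By \eqref{eq:S} and the bound $\|a_l-S_l\|\le2\rho_k$, we get $\|a_j-a_i\|\le72\rho_k$. In view of \eqref{eq:rho}, this completes the proof.
\end{proof}

Let $c(X)$ be the space of convergent sequences $u=(u_j)_{j\ge0}$ in $X$, with the supremum norm, and write $u_\infty=\lim_ju_j$. For an arbitrary sequence $u$, let
\[
u^{(j)}=(u_0,\dots,u_{j-1},u_j,u_j,\dots)\in c(X)
\]
be the sequence stopped at $j$. The third proposition stores an element of $c(X)$ in a vector of $F$. If $F$ is reflexive, this cannot be done by a linear embedding.

\begin{proposition}\label{prop:store}
Let $X$ and $F$ be as in Theorem~\ref{thm:C}, and let $\eta>0$. There exist a metrizable space $\cB$, a homeomorphism $\Theta\colon\cB\times c(X)\to F$, and continuous functions $\epsilon_i\colon\cB\to[0,\infty)$ decreasing pointwise to $0$, such that
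\begin{align}
\|\Theta(b,u)-\Theta(b,u')\|&\le\eta,\label{eq:bdd}\\
\|\Theta(b,u^{(j)})-\Theta(b,u^{(i)})\|&\le\eta\osc_{i,j}(u)+\epsilon_i(b)\qquad(i\le j)\label{eq:tame}
\end{align}
for all $b\in\cB$ and $u,u'\in c(X)$.
\end{proposition}

\begin{proof}
We first show how to store countably many vectors of $F$.

\begin{claim}\label{cl:Lambda}
For every summable sequence $(\eta_k)_{k\ge0}$ of positive numbers, there is a homeomorphism $\Lambda\colon F\times F^{\N_0}\to F$ such that
\[
\|\Lambda(\zeta,w)-\Lambda(\zeta,w')\|\le\sum_k\eta_k\min\{1,\|w_k-w_k'\|\}.
\]
\end{claim}

\begin{proof}
Let $E=\ell^p(\N_0,F)$, or $E=c_0(\N_0,F)$ if $F=c_0$. Then $E$ is isometric to $F$. Give $F^2$ and $\mathbb R^2$ the corresponding $p$-norm or maximum norm, the one on $\mathbb R^2$ being denoted by $|\cdot|$. Let $\Sigma$ interchange the coordinates of $F^2$, and put
\[
R_\theta=\tfrac12(I+\Sigma)+\tfrac12e^{i\pi\theta}(I-\Sigma),\qquad\widetilde R_\theta(z)=\frac{\|z\|}{\|R_\theta z\|}R_\theta z,\qquad\widetilde R_\theta(0)=0.
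\]
Then $\widetilde R_\theta$ is a norm-preserving homeomorphism with inverse $\widetilde R_{-\theta}$, and $\widetilde R_0=I$, $\widetilde R_1=\Sigma$. Since $\|R_\theta^{\pm1}\|\le2$, there is an absolute constant $c\ge1$ with
\[
\|\widetilde R_\theta(z)-\widetilde R_\theta(z')\|\le c\|z-z'\|,\qquad\|\widetilde R_\theta(z)-\widetilde R_{\theta'}(z)\|\le c|\theta-\theta'|\,\|z\|.
\]

For $s=n+\theta$, where $n\in\N_0$ and $0\le\theta\le1$, and for $v\in F$ and $\zeta\in E$, define
\begin{align*}
I_s(v,\zeta)&=\bigl(\zeta_0,\dots,\zeta_n,\widetilde R_\theta(v,\zeta_{n+1}),\zeta_{n+2},\dots\bigr),\\
N_s(\zeta)&=\bigl\|\bigl((1-\theta)\zeta_n,\zeta_{n+1},\zeta_{n+2},\dots\bigr)\bigr\|.
\end{align*}
These definitions are consistent at integer values of $s$. The homeomorphisms $I_s\colon F\times E\to E$ and their inverses are jointly continuous in all variables. The function $N_s(\zeta)$ is continuous, decreases to $0$ as $s\to\infty$, and satisfies
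\begin{equation}\label{eq:N}
N_s(I_s(v,\zeta))=|(\|v\|,N_s(\zeta))|.
\end{equation}
For $0\le\rho<1$, let $s(\zeta,\rho)$ be the unique $s\ge0$ with
\[
|(\rho,N_s(\zeta))|=\frac s{1+s}.
\]
It is continuous in $(\zeta,\rho)$, nondecreasing in $\rho$, and tends to infinity as $\rho\to1$. Put
\[
\Phi(\zeta,v)=I_{s(\zeta,\|v\|)}(v,\zeta),\qquad\|v\|<1.
\]
By \eqref{eq:N}, $\Phi$ is a homeomorphism of $E\times\{\|v\|<1\}$ onto $E$. Indeed, the preimage of $\xi$ is given by $(v,\zeta)=I_{s(\xi,0)}^{-1}(\xi)$.

Let $s=s(\zeta,\|v\|)=n+\theta$. The sequences $\Phi(\zeta,v)$ and $\zeta$ agree up to the index $n$, and both remaining tails have norm less than $1$. Hence $\|\Phi(\zeta,v)-\zeta\|\le2$. Also, $\|(v,\zeta_{l+1})\|<1$ for all $l\ge n$. Consequently, if $s'=s(\zeta,\|v'\|)\ge s$, then
\begin{equation}\label{eq:Phi}
\|\Phi(\zeta,v)-\Phi(\zeta,v')\|\le c(s'-s)+c\|v-v'\|.
\end{equation}

The function $t_\zeta(\rho)=\rho+s(\zeta,\rho)-s(\zeta,0)$ is an increasing homeomorphism of $[0,1)$ onto $[0,\infty)$. We replace the variable $v$ by $w=t_\zeta(\|v\|)v/\|v\|\in F$, with $w=0$ for $v=0$. For fixed $\zeta$, both $\|v\|$ and $s$ are $1$-Lipschitz functions of $\|w\|$, and $\|v\|\le\|w\|$. Thus $v$ is a $3$-Lipschitz function of $w$. Identifying $E$ with $F$ and using \eqref{eq:Phi}, we obtain a homeomorphism $\Psi\colon F\times F\to F$ which is $4c$-Lipschitz in $w$ and satisfies $\|\Psi(\zeta,w)-\zeta\|\le2$.

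Finally, put $r_k=\eta_k/(4c)$ and define
\[
\Lambda\colon E\times F^{\N_0}\to E,\qquad\Lambda(\zeta,w)_k=r_k\Psi(\zeta_k/r_k,w_k).
\]
This map satisfies the required estimate. It is a homeomorphism in each coordinate, and $\|\Lambda(\zeta,w)_k-\zeta_k\|\le\eta_k$ is summable. Hence $\Lambda$ is a homeomorphism.
\end{proof}

\emph{Case 1.} $F=c_0$.

Since $c(X)$ is isomorphic to $X\oplus c_0(\N,X)$, there is an isomorphic embedding $J\colon c(X)\to F$ with $\|J\|\le1$. By (F1), the quotient map $F\to F/J(c(X))$ has a continuous right inverse $s$. The map $(q,u)\mapsto s(q)+Ju$ is a homeomorphism onto $F$. Apply Claim~\ref{cl:Lambda} with $\eta_0=\eta$, and put
\[
\Theta(b,u)=\Lambda\bigl(\zeta,(s(q)+Ju,w_1,w_2,\dots)\bigr),\qquad b=(\zeta,q,w_1,w_2,\dots).
\]
Since $\|u^{(j)}-u^{(i)}\|=\osc_{i,j}(u)$, the assertion holds with $\epsilon_i=0$.

\smallskip
\emph{Case 2.} $F=\ell^p$.

For a sequence $u$ in $X$, $k\in\N$ and $j\in\N_0$, consider the truncated variation
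\[
V_j^k(u)=\max_{0\le i_0\le\dots\le i_m\le j}\ \sum_{r=1}^m\Bigl(\|u_{i_r}-u_{i_{r-1}}\|-\frac1k\Bigr)_+,
\]
where $m$ is arbitrary. For $i\le j$, we have
\begin{gather}
\|u_j-u_i\|\le\tfrac1k+V_j^k(u)-V_i^k(u),\label{eq:V1}\\
V_j^k(u)-V_i^k(u)\le\osc_{i,j}(u)\qquad\text{if }\osc_{i,j}(u)\le\tfrac1{2k}.\label{eq:V2}
\end{gather}
For \eqref{eq:V1}, append $i$ and $j$ to an optimal chain for $V_i^k$. For \eqref{eq:V2}, note that pairs of indices in $[i,j]$ contribute nothing. At most one pair has $i_{r-1}<i<i_r$, and replacing $i_r$ by $i$ lowers its contribution by at most $\osc_{i,j}(u)$.

Put $\mu_j^k=V_j^k-V_{j-1}^k$ for $j\ge k$, and $\mu_j^k=0$ for $1\le j<k$. Then $\mu_j^k$ is a nonnegative continuous function of $u_0,\dots,u_j$. It is convex in $u_j$ and vanishes when $u_j=u_{j-1}$. By \eqref{eq:V2}, the map $u\mapsto(\mu_j^k(u))_j$ is continuous from $c(X)$ to $\ell^1$.

Let $Y=\ell^1(\N,F)$, and let $Y_0\subset Y$ consist of the sequences with no zero term. For $\sigma=(\sigma^k)_{k\ge1}\in Y_0^\N$ and $u\in c(X)$, define $z_0=u_0$ and, for $j,k\ge1$,
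\begin{equation}\label{eq:tauz}
\tau_j^k=\Bigl(1+\frac{\mu_j^k(u)}{\|\sigma_j^k\|}\Bigr)\sigma_j^k,\qquad z_j=\Bigl(1+\sum_{r=1}^j\frac1{\|\sigma_j^r\|}\Bigr)(u_j-u_{j-1}).
\end{equation}

\begin{claim}\label{cl:Gamma}
The map $(\sigma,u)\mapsto(\tau,z)$ is a homeomorphism of $Y_0^\N\times c(X)$ onto $Y_0^\N\times X^{\N_0}$.
\end{claim}

\begin{proof}
Since $\|\tau_j^k\|=\|\sigma_j^k\|+\mu_j^k(u)$, the map is well defined and continuous. Given $(\tau,z)$, we solve \eqref{eq:tauz} recursively. Suppose that $u_0,\dots,u_{j-1}$ are known. If $z_j=0$, then $u_j=u_{j-1}$. Otherwise, $u_j=u_{j-1}+tz_j/\|z_j\|$ for some $t>0$. Let $m_k(t)$ be the corresponding value of $\mu_j^k$. For $k\le j$, this function is continuous, nondecreasing and unbounded, with $m_k(0)=0$. The equation for $t$ is
\[
t\Bigl(1+\sum_{k=1}^j\frac1{\|\tau_j^k\|-m_k(t)}\Bigr)=\|z_j\|,
\]
on the interval where all denominators are positive. On this interval, the left-hand side increases strictly from $0$ to $\infty$. Hence there is a unique solution, and it depends continuously on the data. At $z_j=0$, continuity follows from $t\le\|z_j\|$. We must then take $\sigma_j^k=(1-\mu_j^k/\|\tau_j^k\|)\tau_j^k$, which is nonzero.

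Thus every $u_j$ and $\sigma_j^k$ is a continuous function of $(\tau,z)$. Moreover, $\|\sigma_j^k\|\le\|\tau_j^k\|$, and \eqref{eq:V1} gives
\[
\osc_i(u)\le\frac1k+\sum_{l>i}\|\tau_l^k\|,\qquad i\ge k.
\]
It follows that $\sigma\in Y_0^\N$ and $u\in c(X)$, and that both depend continuously on $(\tau,z)$.
\end{proof}

It remains to pass from $Y_0$ and $X$ to $F$. By (F3), there is a homeomorphism $\gamma\colon X\to F$. By (F4), there are homeomorphisms $\kappa_j\colon F\setminus\{0\}\to F$ with $\|\kappa_j(v)-v\|\le2^{1-j}$. Together they define a homeomorphism $\kappa\colon Y_0\to Y$.

Let $\pi(x)=\min\{x,1\}$ and $\Omega(t)=\int_0^t\pi(x)^p\,dx$. For $\xi\in Y$, write $t_l=\sum_{r\ge l}\|\xi_r\|$ and define
\[
(W\xi)_l=\bigl(\Omega(t_l)-\Omega(t_{l+1})\bigr)^{1/p}\frac{\xi_l}{\|\xi_l\|},
\]
with $(W\xi)_l=0$ if $\xi_l=0$. The map $W$ preserves the direction of each term, and $\sum_{r\ge l}\|(W\xi)_r\|^p=\Omega(t_l)$. Since $\Omega$ is a homeomorphism of $[0,\infty)$, $W$ is a homeomorphism of $Y$ onto $\ell^p(\N,F)$, which we identify with $F$. We claim that
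\begin{equation}\label{eq:W}
\|W\xi-W\xi'\|\le2\sum_{l>i}\bigl(\|\xi_l\|+\|\xi_l'\|\bigr)\qquad\text{if $\xi_l=\xi_l'$ for all $l\le i$}.
\end{equation}
Let $t=t_{i+1}$ and $t'=t'_{i+1}$ be the norms of the two tails, and assume that $h=t'-t\ge0$. For $l\le i$, Minkowski's inequality gives
\[
\|(W\xi)_l-(W\xi')_l\|^p\le\int_{t_{l+1}}^{t_l}|\pi(x+h)-\pi(x)|^p\,dx.
\]
The sum of these integrals is at most $h^p$. The tails of $W\xi$ and $W\xi'$ have norms $\Omega(t)^{1/p}\le t$ and $\Omega(t')^{1/p}\le t'$. This proves \eqref{eq:W}.

Put $\cB=F\times Y_0^\N$. For $b=(\zeta,\sigma)$ and $u\in c(X)$, let $\Theta(b,u)=\Lambda(\zeta,w)$, where the terms of $w$, in some fixed order, are
\begin{align*}
&W\kappa(\tau^k),\quad k\ge1,&&\text{with weights }\eta\,2^{-k-2}/k,\\
&\gamma(z_l),\quad l\ge0,&&\text{with weights }\eta\,2^{-l-2}.
\end{align*}
Here the weights are the numbers $\eta_k$ of Claim~\ref{cl:Lambda}. By Claims~\ref{cl:Lambda} and~\ref{cl:Gamma}, $\Theta$ is a homeomorphism. The weights add up to at most $\eta$, which gives \eqref{eq:bdd}.

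For fixed $b$, the sequences $u^{(i)}$ and $u^{(j)}$ produce the same $z_l$ and $\tau_l^k$ for $l\le i$. The sum $\sum_{l>i}\mu_l^k$ vanishes for $u^{(i)}$ and is at most $V_j^k(u)-V_i^k(u)$ for $u^{(j)}$. By \eqref{eq:W}, the two values of $W\kappa(\tau^k)$ therefore differ by at most
\[
2\bigl(V_j^k(u)-V_i^k(u)\bigr)+4r_{k,i}(\sigma),\qquad\text{where }r_{k,i}(\sigma)=2^{1-i}+\sum_{l>i}\|\sigma_l^k\|.
\]
By \eqref{eq:V2}, $\min\{1,2(V_j^k(u)-V_i^k(u))\}\le2k\osc_{i,j}(u)$. Claim~\ref{cl:Lambda} now yields \eqref{eq:tame} with
\[
\epsilon_i(b)=\eta\,2^{-i-2}+\eta\sum_{k\ge1}2^{-k-2}\min\{1,4r_{k,i}(\sigma)\}.
\]
These functions are continuous and decrease to $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}

We shall construct a homeomorphism $\mathcal H$ of the whole sequence space $X^\Z$ which commutes with the shift and satisfies $D\mathcal H(x)=Dx-\varphi(x)$. It carries the trajectories of $T+\varphi$ onto those of $T$.

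\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $N$, $\beta$, $U$ and $\cQ$ be given by Proposition~\ref{prop:green}. The map $P=I-U\cQ$ is a continuous linear projection of $X^\Z$ onto $\ker\cQ$, and $PU=0$. Choose $C_1\ge\max\{1+\|T\|,\|U\|\}$ such that
\[
\|(Px)_n\|\le C_1\max_{|m-n|\le N}\|x_m\|.
\]
Consider the Banach space
\[
G=\Bigl\{g\in X^\Z:\|g\|_G:=\sup_n\beta^{-|n|}\|g_n\|<\infty,\ \ \cQ g=0,\ \ (Dg)_n=0\text{ for }n\ne0\Bigr\}.
\]
By Proposition~\ref{prop:green}(b), the bounded operator $L\colon G\to X$, $Lg=(Dg)_0$, is surjective. Let $C$ be its constant from Proposition~\ref{prop:lift}, and put $C_2=C\sum_{n\in\Z}\beta^{|n|}$. None of these constants depends on the perturbation.

Given $\epsilon>0$, choose $\delta\in(0,1)$ such that
\begin{equation}\label{eq:delta}
\delta\|T^{-1}\|<1,\qquad8C_1^2C_2\delta\le1,\qquad(2C_1^2C_2+C_1)\delta\le\epsilon.
\end{equation}
Let $\varphi\colon X\to X$ satisfy $\|\varphi\|_\infty\le\delta$ and $\Lip(\varphi)\le\delta$. Take the maps $A_j$ from Proposition~\ref{prop:lift} for $M=2C_1^2\delta$. Take $\cB$, $\Theta$ and $\epsilon_i$ from Proposition~\ref{prop:store} for $\eta=\delta$.

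An element $u$ of $c(X)^\Z$ is an array $(u_j(n))$, where $n\in\Z$ is the time and $j\in\N_0$ is the step. Thus $u_j$ and $u_\infty$ belong to $X^\Z$. We apply $\Theta$, and the operation of stopping, separately at each time. Define
\[
\Xi\colon\ker\cQ\times\cB^\Z\times c(X)^\Z\to X^\Z,\qquad\Xi(w,b,u)=w+Pu_\infty+U\Theta(b,u).
\]
This is a homeomorphism which commutes with the shift. Indeed, $x=\Xi(w,b,u)$ holds if and only if $\Theta(b,u)=\cQ x$ and $w=Px-Pu_\infty$.

Fix $w$ and $b$. Let $u$ and $u'$ be arbitrary arrays in $X$, not assumed to converge. For $j\ge0$, define $y_j,a_j\in X^\Z$ by
\begin{align}
y_j&=-\varphi\bigl(\Xi(w,b,u^{(j)})\bigr)-DU\bigl[\Theta(b,u'^{(j)})-\Theta(b,u^{(j)})\bigr],\label{eq:y}\\
a_j(n)&=\sum_{m\in\Z}\bigl[A_j\bigl(y_0(m),\dots,y_j(m)\bigr)\bigr]_{n-m}.\label{eq:a}
\end{align}
By \eqref{eq:bdd}, $\|y_j(m)\|\le\delta+C_1^2\delta\le M$. Hence the series in \eqref{eq:a} is defined and converges uniformly in all the data. By the definition of $G$,
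\begin{equation}\label{eq:aprop}
Da_j=y_j,\qquad\cQ a_j=0,\qquad\|a_j(n)\|\le C_2M.
\end{equation}
We now impose the relations
\begin{equation}\label{eq:rel}
u_0'=u_0,\qquad u_{j+1}'=u_{j+1}+a_j\quad(j\ge0).
\end{equation}
The sequence $a_j$ depends only on $w$, $b$ and the steps $0,\dots,j$ of $u$ and $u'$. Therefore, \emph{either} of the two arrays determines the other uniquely through \eqref{eq:rel}. By induction, each $a_j(n)$ is a continuous function of $w$, $b$ and the given array.

\begin{claim}\label{cl:conv}
If one of the arrays $u,u'$ belongs to $c(X)^\Z$, then so does the other. As an element of $c(X)^\Z$, it depends continuously on $w$, $b$ and the given array.
\end{claim}

\begin{proof}
Denote the given array by $v$. Put
\[
o_i(n)=\osc_i\bigl((v_j(n))_j\bigr),\qquad d_i(n)=\osc_i\bigl((a_j(n))_j\bigr)\le2C_2M.
\]
Let $i\ge1$. By \eqref{eq:rel}, the oscillation $\osc_i$ of both $u$ and $u'$ at time $n$ is at most $o_i(n)+d_{i-1}(n)$. Applying \eqref{eq:tame} and $\Lip(\varphi)\le\delta$ in \eqref{eq:y}, we find that
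\begin{equation}\label{eq:oscy}
\osc_i\bigl((y_j(m))_j\bigr)\le4C_1^2\max_{|l-m|\le N}\bigl(\delta o_i(l)+\delta d_{i-1}(l)+\epsilon_i(b_l)\bigr).
\end{equation}
The left-hand side is also at most $2M$. By Proposition~\ref{prop:lift} and \eqref{eq:a},
\begin{equation}\label{eq:osca}
d_i(n)\le C\sum_{m\in\Z}\beta^{|n-m|}\Bigl(\osc_i\bigl((y_j(m))_j\bigr)+100^{-i}M\Bigr).
\end{equation}

Let the data $(w,b,v)$ range over a compact set $\mathcal K$. For each fixed $l$, both $o_i(l)$ and $\epsilon_i(b_l)$ tend to $0$ uniformly on $\mathcal K$, the latter by Dini's theorem. Define
\[
d=\sup_{n\in\Z}\ \limsup_{i\to\infty}\ \sup_{\mathcal K}d_i(n)\le2C_2M.
\]
The terms of the series in \eqref{eq:osca} are dominated by $3M\beta^{|n-m|}$. We may therefore take the supremum over $\mathcal K$, and then the upper limit in $i$, term by term. By \eqref{eq:oscy} and \eqref{eq:delta},
\[
d\le4C_1^2C_2\delta\,d\le d/2,
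\]
so $d=0$. Thus, for each $n$, the sequence $(a_j(n))_j$ converges uniformly on $\mathcal K$. Its terms are continuous, so it defines a continuous map $\mathcal K\to c(X)$. Since the space of data is metrizable, continuity on compact sets implies continuity. The claim now follows from \eqref{eq:rel}.
\end{proof}

By Claim~\ref{cl:conv}, the map $(w,b,u)\mapsto(w,b,u')$ is a homeomorphism of the domain of $\Xi$. It commutes with the shift, as do \eqref{eq:y}--\eqref{eq:rel}. Hence
\[
\mathcal H\bigl(\Xi(w,b,u)\bigr)=\Xi(w,b,u')
\]
defines a homeomorphism $\mathcal H$ of $X^\Z$ commuting with the shift.

Let $x=\Xi(w,b,u)$, $a_\infty=\lim_ja_j$ and $e=\Theta(b,u')-\Theta(b,u)$. We have $u_\infty'=u_\infty+a_\infty$, and $Pa_\infty=a_\infty$ by \eqref{eq:aprop}. Thus
\begin{equation}\label{eq:H}
\mathcal H(x)=x+a_\infty+Ue.
\end{equation}
Since $u^{(j)}\to u$ and $u'^{(j)}\to u'$ in $c(X)^\Z$, relations \eqref{eq:y} and \eqref{eq:aprop} give $Da_\infty=-\varphi(x)-DUe$. Consequently,
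\[
D\mathcal H(x)=Dx-\varphi(x),\qquad x\in X^\Z.
\]
It follows that $\mathcal H$ maps the set $\{x:Dx=\varphi(x)\}$ of trajectories of $T+\varphi$ homeomorphically onto the set $\ker D$ of trajectories of $T$.

By \eqref{eq:delta}, $T+\varphi$ is a homeomorphism of $X$. Therefore, evaluation at time $0$ identifies both sets of trajectories homeomorphically with $X$. Under these identifications, $\mathcal H$ becomes a homeomorphism $H$ of $X$, and its commutation with the shift becomes $H\circ(T+\varphi)=T\circ H$. Finally, \eqref{eq:H}, \eqref{eq:aprop}, \eqref{eq:bdd} and \eqref{eq:delta} give
\[
\|H-I\|_\infty\le C_2M+C_1\delta\le\epsilon.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

We need three known results on the subspaces of classical spaces. They hold for complex as well as real scalars.

\begin{enumerate}
\item[(F6)] (Pe{\l}czy\'nski \cite[Lemma~2]{Pe}.) If $F$ is $\ell^p$, $1\le p<\infty$, or $c_0$, every infinite-dimensional closed subspace of $F$ contains a copy of $F$ which is complemented in $F$.
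\item[(F7)] (Kadec--Pe{\l}czy\'nski \cite{KP}.) If $2<p<\infty$, a closed subspace of $L^p[0,1]$ either is complemented and isomorphic to a Hilbert space, or contains a copy of $\ell^p$ complemented in $L^p[0,1]$. A nonreflexive closed subspace of $L^1[0,1]$ contains a copy of $\ell^1$ complemented in $L^1[0,1]$.
\item[(F8)] (Lindenstrauss \cite{Li}; see also \cite{KaPe}.) If a bounded operator maps a Banach space onto $L^1[0,1]$ and its kernel is reflexive, then this kernel is complemented.
\end{enumerate}

These results yield an alternative for each eigenspace separately. The following proposition shows that the same case occurs at all points of the circle.

\begin{proposition}\label{prop:alt}
Let $X$ and $F$ be as in the first two sentences of Theorem~\ref{thm:C}, and let $T\in GL(X)$ have the shadowing property. Suppose that each $\lambda\in\T$ satisfies one of the following conditions:
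\begin{enumerate}
\item[(a)] $K_\lambda$ contains a copy of $F$ which is complemented in $X$;
\item[(b)] $K_\lambda$ is complemented in $X$ and has no quotient isomorphic to $F$.
\end{enumerate}
Then $T$ is strongly Lipschitz structurally stable.
\end{proposition}

\begin{proof}
The two conditions exclude each other. We show that each defines an open subset of $\T$.

If $\lambda$ satisfies (a), there is $Q\in L(X,F)$ with $Q(K_\lambda)=F$. By Theorem~\ref{thm:DP}, the operator $(\lambda I-T,Q)\colon X\to X\oplus F$ is surjective. So is $(\mu I-T,Q)$ for $\mu$ near $\lambda$. Then $Q(K_\mu)=F$, so $\mu$ does not satisfy (b), and hence it satisfies (a).

If $\lambda$ satisfies (b), let $Q$ be a projection onto $K_\lambda$. The operator $(\lambda I-T,Q)\colon X\to X\oplus K_\lambda$ is an isomorphism. So is $(\mu I-T,Q)$ for $\mu$ near $\lambda$. Then $K_\mu$ is isomorphic to $K_\lambda$, so $\mu$ does not satisfy (a), and hence it satisfies (b).

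Since $\T$ is connected, either (a) holds throughout $\T$ and Theorem~\ref{thm:C} applies, or (b) holds throughout $\T$ and Theorem~\ref{thm:MNST}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Stability implies shadowing by Theorem~\ref{thm:MNST}(i). Conversely, let $T$ have the shadowing property, and let $F$ be the space $\ell^p$ or $c_0$ containing $X$. A finite-dimensional eigenspace satisfies condition (b) of Proposition~\ref{prop:alt}. By (F6), an infinite-dimensional one contains a copy of $F$ complemented in $F$, and hence in $X$, so it satisfies (a). Proposition~\ref{prop:alt} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Again, we need only show that shadowing implies stability. The case $p=2$ is contained in Theorem~\ref{thm:MNST}(ii). For the other values of $p$, we apply Proposition~\ref{prop:alt} with $F=\ell^p$.

If $p>2$, then $\ell^p$ is not a quotient of a Hilbert space, so (F7) gives the required alternative. Let $p=1$. A nonreflexive $K_\lambda$ satisfies (a) by (F7). A reflexive $K_\lambda$ has no quotient isomorphic to $\ell^1$. It is the kernel of the surjection $\lambda I-T$ onto $L^1[0,1]$, so it is complemented by (F8). Hence it satisfies (b).
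\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GH}]
We may assume that $x_0=0$. By Theorems~\ref{thm:DP}, \ref{thm:A} and~\ref{thm:B}, the operator $T=f'(0)$ is strongly Lipschitz structurally stable. Let $\varphi$ be the composition of $f-T$ with the radial retraction onto the closed ball of radius $r$. Both $\|\varphi\|_\infty$ and $\Lip(\varphi)$ tend to $0$ with $r$. For small $r$, there is therefore a conjugacy $H$ from $T+\varphi$ to $T$. The point $H(0)$ is fixed by $T$, so $H-H(0)$ is also a conjugacy, and it fixes $0$. Since $T+\varphi=f$ near $0$, the assertion follows.
\end{proof}

\end{document}
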